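# Grain concurrency in near-optimal space

Claude

*Autonomous unpublished manuscript*

## Abstract

Farzan and Mathur showed that scattered grain concurrency, a sound approximation of causal concurrency under reads-from equivalence, can be monitored in 2^{O(Td²)} bits on runs with T threads and d variables. We reduce this to O(2^d·d·(T+d)) bits, by showing that only 2^d explicit choices of grains ever matter. The linear dependence on T and the base 2 are both optimal, even among all sound monitors that are at least as powerful.

We then extend scattered grains to a hierarchy that converges to full reads-from concurrency and uses space polynomial in T at every level. The recent hierarchy of k-sliced reorderings cannot have this property: its first level coincides with scattered grain concurrency, and every later level needs 2^{Ω(T)} bits. Finally, we extend the linear space lower bound for reads-from concurrency to randomized multi-pass algorithms on two threads and three variables.

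## 1. Introduction

A *query* (σ,e,f) is a run σ of a shared-memory program with two marked events, e occurring before f. Throughout, n is the length of σ, T the number of threads, and d the number of variables. Let RF be the set of queries for which some reads-from equivalent run puts f before e.

A *monitor* reads a query once, from left to right, and accepts or rejects. Monitors are deterministic unless stated otherwise. A monitor is *sound* if it rejects every query outside RF.

### Previous results

Farzan and Mathur [FM24] proved two main theorems.

- Deciding RF in one pass needs Ω(n) bits, already for two threads and six variables (their Theorem 3.1). The reduction is from string equality, so it gives no linear bound for randomized algorithms.
- *Scattered grain concurrency* SG ⊆ RF, which strictly extends concurrency under Mazurkiewicz equivalence, has a monitor with 2^{O(d|Σ|)} = 2^{O(Td²)} bits (their Theorem 7.2). Here Σ is the alphabet of 2Td event labels.

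They left open how to cope with the exponential dependence on threads and variables.

Ang, Farzan and Mathur [AFM25] showed that, for data races, reasoning with prefixes subsumes reasoning with scattered grains. They use antichains to reduce the state space in practice.

Most recently, Farzan and Mathur [FM26] introduced *k-sliced reorderings*. These converge to reads-from equivalence as k grows. For fixed k and a fixed alphabet, they admit constant-space predictive monitoring against any regular specification. The same paper shows that *repeated* 1-slicing subsumes scattered grains, but needs linear space for causal concurrency. We write Slice_k for the set of queries witnessed by one k-sliced reordering.

To my knowledge, no monitor for SG or Slice_1 with space subexponential in T was known.

### New results

**Theorem 1 (main theorem).** SG = Slice_1. This set is decided by a monitor that uses O(2^d·d·(T+d)) bits, and as many bit operations per event.

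Call a query *one-swap* if e and f are inverted by a single swap of two adjacent, contiguous, commuting grains. Both grain monitors of [FM24] accept all such queries.

**Theorem 2 (optimality).** Let T ≥ 2. Every sound monitor that accepts all one-swap queries uses at least
$$\max\left\{T-1,\ \binom{d-1}{\lfloor (d-1)/2\rfloor}\right\}=\Omega\big(T+2^d/\sqrt d\big)$$
bits.

So the space complexity of SG is Θ(T) for fixed d, and 2^{d±O(log d)} for fixed T ≥ 2. The exponential dependence on threads can be removed. The exponential dependence on variables cannot, even by passing to a coarser sound notion.

**Theorem 3 (beyond grains).** The classes Unc_k of Section 5 satisfy
$$\mathrm{SG}=\mathrm{Unc}_1\subsetneq \mathrm{Unc}_2\subseteq \mathrm{Unc}_3\subseteq\cdots,\qquad \bigcup_k \mathrm{Unc}_k=\mathrm{RF}.$$
The class Unc_k is decided by a monitor with O(k²d²T·(T+2)^{kd}) bits.

**Theorem 4 (slices).** Let T ≥ 4 and d ≥ 8. Every sound monitor that accepts all of Slice_2 uses at least
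$$\binom{T-3}{\lfloor (T-3)/2\rfloor}=\Omega\big(2^T/\sqrt T\big)$$
bits. In this range, for each fixed k ≥ 2, the space complexity of Slice_k is 2^{Θ(T+d)}.

**Theorem 5 (exact concurrency).** Every randomized p-pass algorithm that decides RF with error at most 1/3 uses Ω(n/p) bits, already for two threads and three variables. Moreover, RF has a monitor whose space is independent of n if and only if T = 1 or d = 1.

Up to constant factors, the lower bounds in Theorems 2 and 4 also hold for randomized monitors. Our upper bounds concern causal concurrency, the problem of [FM24]. They do not cover the arbitrary regular specifications of [FM26].

## 2. Definitions

**Runs.** A run σ is a sequence of events w_t(x) and r_t(x), meaning that thread t writes or reads variable x. We write a < b if a precedes b in σ. Each read *reads from* the latest preceding write on its variable. As in [FM24], this write is assumed to exist.

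Two events *conflict* if they access the same variable and at least one is a write. They are *dependent* if they conflict or belong to the same thread. A permutation ρ of σ is *equivalent* to σ, written ρ ≡ σ, if it preserves the order within each thread and every read reads from the same write.

**Blocks.** An *x-block* B consists of a write w_B on x and all the reads that read from it. Its *writer* is the thread of w_B. The following restates the definition of equivalence.

> **Block criterion.** ρ ≡ σ if and only if ρ preserves thread order and, for each x, the projection of ρ on x is a concatenation of the x-blocks of σ, each beginning with its write.

A block is *open* at a moment of ρ if its write has occurred and one of its reads has not. In an equivalent run, while an x-block is open, no other x-block is open and no other write on x occurs.

**Grains** ([FM24], Definitions 6.1–6.4, with the largest sound commutativity relation as given in their Section 7.3). A *grain* is a nonempty set of events. It is *complete for x* if its events on x form a union of blocks. Two disjoint grains *commute* if

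- they share no thread, and
- whenever an event of one conflicts on x with an event of the other, both are complete for x.

Given a partition of the events into grains, the *grain graph* has an edge g → g′ between distinct grains if they do not commute and there are dependent events a < b with a ∈ g and b ∈ g′. A query is in SG if, for some partition, there is no path from the grain of e to the grain of f. Empty paths count.

A query is *one-swap* if σ = σ₁gg′σ₂, where g and g′ commute, e ∈ g and f ∈ g′.

**Slices** [FM26]. Let c be a colouring of the events by {0,…,k}. Let σ_c list the events by increasing colour, keeping the order of σ within each colour. The colouring is *valid* if σ_c ≡ σ. A query is in Slice_k if some valid colouring has c(f) < c(e).

## 3. Only 2^d choices of grains matter

For a set Y of variables, let 𝒢_Y be the partition whose grains are the x-blocks for x ∈ Y and the single events on all other variables. Call a set U of events *Y-closed* if:

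1. whenever a ∈ U, all later events of its thread, and all reads that read from a, are in U;
2. for x ∈ Y, every x-block is contained in U or disjoint from U;
3. for x ∉ Y, if a < b conflict on x and a ∈ U, then b ∈ U.

**Proposition 6.** The following are equivalent.

- (a) The query is in SG.
- (b) The query is in Slice_1.
- (c) For some Y, some Y-closed set contains e but not f.
- (d) For some Y, the partition 𝒢_Y witnesses that the query is in SG.

*Proof.* Say that U *splits* a block if it contains some but not all of its events. We start with an observation. Suppose U satisfies condition 1 and the following property:

> (∗) If U splits an x-block B, then all earlier x-blocks are disjoint from U, and all later x-blocks are contained in U.

Then U is Y-closed, where Y is the set of variables with no split block. Condition 2 holds by the choice of Y. For condition 3, let B be a split x-block, and let a < b conflict on x with a ∈ U. Condition 1 gives w_B ∉ U. So, by (∗), a is a read of B or lies in a later block. In both cases b lies in a block later than B, and hence b ∈ U.

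*(a) ⇒ (c).* Let U be the union of the grains reachable from the grain of e. Then e ∈ U and f ∉ U. If a ∈ U and a < b, then b ∈ U in each of these cases:

- a and b belong to the same thread;
- a and b conflict on x, and the grain of one of them is not complete for x.

Indeed, in both cases their grains are equal or joined by an edge. If a write on x and one of its reads lie in different grains, neither grain is complete for x. Condition 1 follows.

Suppose U splits an x-block B. Then w_B ∉ U, and some read r of B is in U. The grains of w_B and r differ, so neither is complete for x. Every event of an earlier x-block conflicts with w_B, and so is outside U. Every later write on x conflicts with r, and so is in U, together with its reads. This proves (∗).

*(b) ⇒ (c).* Let U be the set of events of colour 1. It contains e but not f, and validity gives condition 1. Suppose U splits an x-block B. Then c(w_B) = 0 and c(r) = 1 for some read r of B.

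A later write on x of colour 0 would lie between w_B and r in σ_c. So would an earlier write on x of colour 1. Both are impossible. Hence the later x-blocks are contained in U, and the earlier writes on x precede w_B in σ_c. By the block criterion their reads also precede w_B, and so have colour 0. This proves (∗).

*(c) ⇒ (b).* Give the Y-closed set U colour 1 and its complement colour 0. Thread order is preserved. For x ∈ Y, whole x-blocks are permuted. For x ∉ Y, all conflicting pairs on x keep their order. So the colouring is valid.

*(c) ⇒ (d).* Each grain of 𝒢_Y lies inside or outside U. Suppose an edge g → g′ leaves U, witnessed by dependent events a < b. By conditions 1 and 3, a and b conflict on some x ∈ Y. So g and g′ are x-blocks, and all of g precedes all of g′. Both are complete for x and they do not commute, so they share a thread. By condition 1, g′ meets U, a contradiction. Thus no path leaves U.

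*(d) ⇒ (a)* is immediate. ∎

The implication (a) ⇒ (b) is analogous to the comparison of grains with prefixes in [AFM25]. What makes a small monitor possible is (c): the only choice left is one bit per variable, and it is fixed for the whole run.

## 4. The monitor

Fix Y. Define a directed graph H_Y whose vertices are the events and one *marker* m_B for each block B. It has these edges:

- from each event to the next event of its thread;
- from each write to each of its reads;
- from each event of B to m_B;
- for an x-block B with x ∈ Y, from m_B back to w_B;
- for an x-block B with x ∉ Y, from m_B to the write of the next x-block, if there is one.

**Lemma 7.** The events reachable from e in H_Y form the least Y-closed set containing e.

*Proof.* Each edge between events, and each two-edge path through a marker, is an implication required by conditions 1–3. So every Y-closed set containing e contains all reachable events.

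Conversely, each required implication is realized by a path. This is clear for conditions 1 and 2. For condition 3, let a < b conflict on x ∉ Y. If they are in the same block, then b reads from a. Otherwise, go from a to its marker, then alternately through writes and markers to the write of the block of b, and then to b. ∎

By Proposition 6, a query is in SG exactly when f is unreachable from e in some H_Y. Each H_Y has O(n) edges, so this already gives an offline algorithm with running time O(2^d n).

For streaming, we keep reachability only among vertices that can still gain edges, as in [FMa08] and [FM24, Section 7.2]. Few vertices can still gain an *incoming* edge, and this makes the space linear in T.

**Lemma 8.** Suppose a graph is built using h *head registers* and ℓ *tail registers*, each empty or holding a vertex. Each step does one of the following:

- creates an isolated vertex and places it in some registers;
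- copies a register to another register of the same kind;
- adds an edge from the vertex in a tail register to the vertex in a head register.

Then hℓ bits suffice to maintain, for every head register i and tail register j, whether the vertex in i reaches the vertex in j. Each step takes O(hℓ) bit operations.

*Proof.* Store only this Boolean matrix M, with zeros for empty registers. When a vertex is created, clear the affected rows and columns, and set to 1 the entries whose two registers both hold the new vertex. Copying a register copies a row or a column. For a new edge from tail register a to head register b, set
$$M[i,j]\leftarrow M[i,j]\vee\big(M[i,a]\wedge M[b,j]\big).$$
This is correct because a shortest path uses the new edge at most once. ∎

**Proof of Theorem 1.** Proposition 6 gives SG = Slice_1. For each Y, build H_Y with the following registers.

- There are d+2 head registers. They hold e, the current event, and the latest marker of each variable.
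- There are T+2d+2 tail registers. They hold f, the current event, the latest event of each thread, and the latest write and latest marker of each variable.

When an event b of thread t on variable x arrives, create b and add an edge to it from the latest event of t. Edges from empty registers are skipped. Then proceed as follows.

- If b is a read, add edges from the latest write on x to b, and from b to the latest marker of x.
- If b is a write and x ∉ Y, add an edge from the latest marker of x to b. Then create the new marker m of x and add b → m.
- If b is a write and x ∈ Y, create the new marker m of x and add b → m and m → b.

Finally, copy b into the registers that should now hold it.

This builds exactly H_Y, with O(1) steps per event. At the end, accept if M[e,f] = 0 for some Y. The matrices occupy 2^d(d+2)(T+2d+2) bits in total, and loop counters need O(d + log T) more. ∎

## 5. A coarser hierarchy with space polynomial in T

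In a valid colouring, the *span* of a block B is the interval from c(w_B) to max c(B). The block is *split* if its span contains more than one colour.

Call a valid colouring *uncontended* if every variable x satisfies at least one of these conditions:

- **(A)** c(a) ≤ c(b) whenever a < b conflict on x.
- **(B)** For every split x-block B, all writes on x whose colours lie in the span of B belong to the writer of B.

Let Unc_k be the set of queries that have an uncontended colouring by {0,…,k} with c(f) < c(e). Clearly Unc_k ⊆ Unc_{k+1} and Unc_k ⊆ Slice_k ⊆ RF. We now prove Theorem 3.

### Expressive power

The indicator function of a Y-closed set satisfies (A) for x ∉ Y, and satisfies (B) vacuously for x ∈ Y. Hence Unc_1 = SG by Proposition 6.

Given any ρ ≡ σ, colour each event by its position in ρ. Then (B) holds for every variable, by the block criterion. So the union of the classes Unc_k is RF.

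For strictness we use the pattern of [FM24, Example 6.2]:
$$\sigma=w_3(z)\,r_3(z)\,w_2(x)\,r_3(x)\,w_1(z)\,r_2(z)\,w_1(x)\,r_1(x),$$
with e = w₃(z) and f = w₁(x). Giving thread i the colour i−1 is valid and satisfies (B) for both variables. So the query is in Unc_2.

Now let U be a Y-closed set containing e. Then r₃(x) ∈ U. If x ∉ Y, condition 3 gives f ∈ U. If x ∈ Y, then w₂(x) and r₂(z) are in U. So is w₁(z), by condition 2 if z ∈ Y and by its conflict with e otherwise. Again f ∈ U. So the query is not in SG.

### Reduction to implications

A *plan* assigns to each variable either the label *ordered* or a sequence (o₁,…,o_k). Each o_i is a thread or ⊥, and adjacent entries that are both threads must be equal. There are at most (1+(T+1)^k)^d ≤ (T+2)^{kd} plans.

A *solution* of a plan is a map c from events and markers to {0,…,k} satisfying the following constraints.

- **(C1)** c(f) < c(e). Also c(a) ≤ c(b) if b is the next event in the thread of a, reads from a, or is the marker of the block of a.
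- **(C2)** If x is ordered, then c(m_B) ≤ c(w_{B′}) for consecutive x-blocks B, B′.

For each variable x that is assigned a sequence (o₁,…,o_k), and each x-block B, we also require:

- **(C3)** c(m_B) ≤ c(w_{B′}) if B′ is the next x-block with the same writer as B.
- **(C4)** If o_i = ⊥, then c(m_B) ≥ i implies c(w_B) ≥ i.
- **(C5)** If o_i is a thread other than the writer of B, then c(w_B) ≥ i−1 implies c(w_B) ≥ i+1.

**Lemma 9.** A query is in Unc_k if and only if some plan has a solution.

*Proof.* Let c be an uncontended colouring with c(f) < c(e), and put c(m_B) = max c(B). Then (C1) holds. Label the variables satisfying (A) as ordered, which gives (C2).

Every other variable x satisfies (B). Say that an x-block B *crosses* i if c(w_B) < i ≤ max c(B). Such a block is open in σ_c just after the events of colour less than i. So at most one x-block crosses i. Let o_i be its writer, or ⊥ if there is none.

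Suppose B crosses i and a different x-block B′ crosses i+1. Since B′ does not cross i, we have c(w_{B′}) = i, which lies in the span of B. By (B) the two blocks have the same writer. So we have defined a plan.

Constraint (C4) holds by the definition of o_i. Constraint (C5) follows from (B), because the span of a block crossing i contains i−1 and i. For (C3), thread order puts w_B before w_{B′} in σ_c, and so all of B precedes w_{B′}.

Conversely, let c be a solution of some plan. By (C1), σ_c preserves thread order and puts each write before its reads. For an ordered variable, (C1) and (C2) give (A), so its reads keep their writes.

Let x be any other variable, and let B be a split x-block with span [p,q]. By (C4), the entries o_{p+1},…,o_q are threads. They therefore all equal one thread t. By (C5), every write on x with colour in [p,q] belongs to t, and this includes w_B. So (B) holds.

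It remains to check that reads on x keep their writes. Suppose another write w′ on x lies between w_B and a read r of an x-block B in σ_c. If B is not split, the three events have the same colour and so occur in the same order in σ, which is impossible. If B is split, then w′ has the same thread as w_B, by (B). Hence w_B < w′, and so r < w′. Constraints (C1) and (C3) give c(r) ≤ c(w′). Thus r precedes w′ in σ_c, a contradiction. ∎

### The monitor

Fix a plan. For each event or marker v, introduce propositions [v ≥ i] for 1 ≤ i ≤ k, with the implications [v ≥ i+1] → [v ≥ i]. Identify [v ≥ 0] with *true* and [v ≥ k+1] with *false*.

Every constraint is now a set of implications between two propositions:

- c(a) ≤ c(b) becomes [a ≥ i] → [b ≥ i] for all i;
- c(f) < c(e) becomes [f ≥ i] → [e ≥ i+1] for 0 ≤ i ≤ k;
- (C4) and (C5) already have this form.

The system is satisfiable exactly when its implication graph has no path from *true* to *false*. If there is no such path, make true exactly the propositions reachable from *true*.

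Create each marker together with its write, and add each implication as soon as both ends exist. Apply Lemma 8, keeping *true* and *false* in registers of both kinds.

- The head registers also hold the propositions of e, of the current event, and of the latest marker of each variable. There are O(kd) of them.
- The tail registers also hold the propositions of the current event, of the latest event of each thread, of the latest write and marker of each variable, and of the latest marker for each pair of a variable and a writer. There are O(kdT) of them.

Each plan takes O(k²d²T) bits. Running all plans in parallel proves Theorem 3. ∎

## 6. Optimality of the main theorem

We use the following standard argument.

**Index principle.** Let I be a finite set. Suppose there are prefixes P_A for A ⊆ I and suffixes C_i for i ∈ I, such that a monitor must accept P_A C_i when i ∈ A and reject it otherwise. Then the monitor needs at least |I| bits, since the prefixes must lead to distinct states. A randomized monitor with error at most 1/3 needs Ω(|I|) bits, by the one-way communication lower bound for the index problem [KNR99].

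Our constructions use a write followed by a read as a lock. Encoding sets by held locks is familiar from lower bounds for race detection [MPV21, KMP21].

**Proof of Theorem 2.**

*Threads.* Use threads 0,…,T−1 and one variable x. Let I = {1,…,T−1}. The prefix P_A consists of e = w₀(x) followed by r_j(x) for all j ∈ A. The suffix C_j is the single event f = w_j(x).

If j ∉ A, then P_A and C_j are commuting grains, so the query is one-swap. If j ∈ A, every equivalent run has e before r_j(x) before f, so the query is outside RF. The index principle, applied to complements, gives T−1 bits.

*Variables.* We may assume m = d−1 ≥ 1. Use threads s,t and variables x₁,…,x_m,z. For S ⊆ [m], let W_s(S) be the sequence of writes by s to the variables x_j with j ∈ S. Define R_s(S), W_t(S) and R_t(S) similarly, with R denoting reads.

Let I be the family of all ⌈m/2⌉-element subsets of [m]. For A ⊆ I and Q ∈ I, put
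$$P_A=W_s([m])\;w_s(z)\;\prod_{S\in A}\big(R_s(S)\,W_s(S)\big)\;\underbrace{r_s(z)}_{e}\;R_s([m]),$$
$$C_Q=W_t(Q)\;\underbrace{r_t(z)}_{f}\;R_t(Q).$$

Suppose Q ∈ A. Let g be the suffix of P_A that starts with the factor W_s(Q) of the product. It contains e and shares no thread with C_Q. The grains g and C_Q conflict only on the variables x_j with j ∈ Q, and both are complete for these. So the query is one-swap.

Conversely, suppose an equivalent run puts f before e. When f occurs, s has executed w_s(z) but not e. At any such moment, the set of indices j for which s has no open x_j-block is empty or is contained in some S ∈ A. When f occurs, t has an open x_j-block for every j ∈ Q. Hence Q ⊆ S for some S ∈ A. The two sets have equal size, so Q ∈ A.

The index principle gives |I| bits. ∎

## 7. Two-sliced reorderings need space exponential in T

The next lemma is used here and in Section 8.

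**Lemma 10.** Suppose the accesses of a thread s to x₀,x₁,x₂ consist of

- one initial write to each variable,
- then a sequence of pairs r_s(x_c) w_s(x_c),
- then one final read of each variable,

and each of these reads reads from the preceding write of s on its variable. In an equivalent run, call the interval between the two events of a pair on x_c a *c-gap*.

Suppose that in this run another thread writes x_{c₁},…,x_{c_ℓ} in order, after all the initial writes and before all the final reads, where c_i ≠ c_{i+1}. Then its i-th write lies in a c_i-gap, and these gaps are distinct and occur in order.

*Proof.* During this period, s has an open x_c-block except in the c-gaps. So each write lies in a gap with the right letter. Gaps are disjoint intervals, and consecutive writes have different letters. ∎

**Proof of Theorem 4.** Let m = T−3. Use threads s,p,q and *workers* 1,…,m. The eight variables are x₀,x₁,x₂,y,z,α,β,γ. Let I be the family of all ⌊m/2⌋-element subsets of [m], and let A = {S₁,…,S_N} ⊆ I.

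The run will have one round for each S_i, in which every worker outside S_i has a task. Inverting e and f will force some round to pass with none of its tasks executed. The suffix will demand that the workers in Q finish their tasks before s ends.

*Construction.* Define words K_i = (02)^i(12)^{N−i} for 1 ≤ i ≤ N. They are distinct, have equal length, and have no two equal adjacent letters.

The prefix P_A begins with the prologue
$$w_s(x_0)\,w_s(x_1)\,w_s(x_2)\,w_s(\alpha)\;\,w_p(\beta)\,r_s(\beta)\;\,w_s(\gamma)\,r_q(\gamma)\,r_1(\gamma)\cdots r_m(\gamma).$$
Rounds 1,…,N follow. Round i is
$$r_s(\alpha)\,w_s(\alpha)\;\prod_{j\notin S_i}\mathrm{Slot}(i,j)\;\;w_p(z)\,r_p(\beta)\,w_p(\beta)\,r_s(\beta)\,r_s(z),$$
where
$$\mathrm{Slot}(i,j)=w_s(y)\;w_j(y)\,w_j(z)\prod_{c\text{ in }K_i}\big(r_s(x_c)\,w_j(x_c)\,w_s(x_c)\big)\;r_j(z)\,r_j(y).$$
The events of worker j in this slot form *task* (i,j). For Q ∈ I, the suffix is
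$$C_Q=\underbrace{r_s(\alpha)}_{e}\;w_q(\alpha)\,w_q(\beta)\,\underbrace{r_q(\alpha)}_{f}\,r_q(\beta)\;\prod_{j\in Q}\big(w_j(\gamma)\,r_s(\gamma)\big)\;r_s(x_0)\,r_s(x_1)\,r_s(x_2).$$

*If Q = S_i, the query is in Slice_2.* Colour the events as follows.

- Colour 0: everything before round i; the events r_s(α), w_p(z) and r_p(β) of round i; and all events of q.
- Colour 2: the tasks (i′,j) with i′ ≥ i and j ∉ Q.
- Colour 1: everything else.

Colours do not decrease along any thread, since workers outside Q have no events in C_Q. The events of colour 2 form a union of blocks, and they include all tasks of round i.

Consider the events of colours 0 and 1. Their projections on x₀,x₁,x₂,y,z and γ keep their original order. For z, this is because all events on z that precede w_p(z) in round i have colour 2. On α, the block of q moves to just after the event r_s(α) of round i, which ends a block. On β, the block of q moves to just after the event r_p(β) of round i, which also ends a block.

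By the block criterion the colouring is valid. It has c(f) = 0 and c(e) = 1.

*If the query is in RF, then Q ∈ A.* Take an equivalent run with f before e, and consider the moment just before f. Thread s has finished its part of the prologue, because q has read γ, and it has not executed e. The α-block of q is open. Hence s is between r_s(α) and w_s(α) in some round i.

Let B be the last β-block whose write precedes round i in σ. Thread s has already read from it, so its write has occurred. It is not open, because the β-block of q is open. So its other read, the event r_p(β) of round i, has occurred. By thread order, so has the event w_p(z) of round i. That write is read by s at the end of round i. Therefore **a z-block written by p is open during every gap of round i**.

Suppose there is a worker j ∈ Q∖S_i, and consider task (i,j). The accesses to γ place it after the initial writes of s and before the final reads of s. So Lemma 10 applies to its writes on x₀,x₁,x₂.

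The y-block of the task is open throughout these writes, so no event w_s(y) occurs between them. Their gaps therefore all belong to one slot, say in round i′. Thus K_i is a subsequence of K_{i′}, which forces i′ = i. But the z-block of the task is also open during these writes. So two z-blocks are open at once, a contradiction.

Hence Q ⊆ S_i, and so Q = S_i. The index principle gives the stated lower bound.

*The bound 2^{Θ(T+d)}.* For k ≥ 2, Slice_k contains Slice_2 and all one-swap queries. So the bound just proved and Theorem 2 together give 2^{Ω(T+d)}.

For the upper bound (compare [FM26]), let a nondeterministic automaton guess the colours. It stores the colour of e and the latest colour of each thread, and checks thread order and c(f) < c(e). For each variable it also checks that every read keeps its write. This is a first-order property of the coloured projection, which is a word over {r,w}×{0,…,k}. It is therefore checked by an automaton whose size depends only on k. For fixed k the product has 2^{O(T+d)} states, and the subset construction uses one bit per state. ∎

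## 8. Exact reads-from concurrency

**Proof of Theorem 5.** Let u and v be words over {0,1,2} that end in 2, where v has no two equal adjacent letters. Consider the run P_u C_v, where
$$P_u=w_s(x_1)\,w_s(x_2)\,w_s(x_0)\,r_t(x_0)\prod_{c\text{ in }u}\big(r_s(x_c)\,w_s(x_c)\big)\;r_s(x_0)\,r_s(x_1)\,r_s(x_2),$$
$$C_v=\Big(\prod_{c\text{ in }v}w_t(x_c)\Big)\;r_t(x_2).$$
Let e be the last write of s, and let f be the last event.

We claim that the query is in RF if and only if v is a subsequence of u. If f precedes e in an equivalent run, then all writes of t occur after the initial writes of s and before its final reads. Lemma 10 then embeds v in u.

Conversely, given an embedding, move the writes of t one at a time, from first to last, into the corresponding gaps. Move f together with the last write. By the block criterion each step gives an equivalent run, and at the end f precedes e.

*Three variables.* Given A,B ⊆ [N], put u = u₁2⋯u_N2 and v = v₁2⋯v_N2, where
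$$u_i=\begin{cases}0&i\in A\\ 01&i\notin A,\end{cases}\qquad v_i=\begin{cases}1&i\in B\\ 0&i\notin B.\end{cases}$$
Both words contain exactly N letters 2. So v is a subsequence of u exactly when each v_i occurs in u_i, that is, when A ∩ B = ∅.

The run has length O(N). A p-pass algorithm with S bits gives a protocol for set disjointness with O(pS) bits, in which one player holds P_u and the other holds C_v. Randomized protocols for set disjointness need Ω(N) bits [KS92, R92]. Hence S = Ω(n/p).

*Two variables.* Delete all events on x₁, and take u = (02)^i and v = (02)^j. The query is in RF exactly when j ≤ i. So the prefixes P_u lead to pairwise distinct states, and any monitor needs Ω(log n) bits.

*One thread or one variable.* If T = 1, then RF is empty. If d = 1, we show that RF = SG, so that Theorem 1 gives a monitor with O(T) bits. Let x be the variable, and let ρ ≡ σ put f before e. Both σ and ρ are concatenations of blocks.

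If e and f lie in different blocks, take the suffix of ρ that starts with the block of e. It is {x}-closed and omits f.

If they lie in the same block B, they must be reads of different threads. Take e, the later events of its thread, and all events after B in σ. This set is ∅-closed and omits f.

In both cases Proposition 6 puts the query in SG. ∎

**Two consequences.** First, f is the only event with its label in this construction, and e is the last event with its label. So the lower bound also holds for concurrency between *labels*, which is the form of Theorem 3.1 in [FM24].

Second, each step in building the witness is a 1-sliced reordering. So the randomized Ω(n/p) bound holds for every sound algorithm that accepts all queries witnessed by repeated 1-slicing, in the sense of [FM26].

## 9. Remaining gaps

Theorems 1 and 2 are tight in T for fixed d, and tight up to a polynomial in d for fixed T. They do not decide whether the product T·2^d is necessary when both parameters grow. For RF with exactly two variables, the lower bound proved here is only logarithmic.
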